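\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The exact extendability of matchings in distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extendability of a graph of even order $v$ is the largest $t<v/2$ such that every matching with $t$ edges lies in a perfect matching. Cioab\u{a}, Koolen and Li proved that distance-regular graphs of even order, valency $k\geq 3$ and diameter $D\geq 3$ are $2$-extendable, and conjectured that their extendability is at least $\lceil k/2\rceil-1$.

We determine the extendability of all these graphs. It equals $k-1-\nu$, where $\nu$ is the largest size of a matching inside the neighborhood of a vertex. In particular, the conjecture holds, and the extendability is $k-1$ whenever the graph has no triangles. The proof rests on isoperimetric inequalities that do not depend on the diameter.
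\end{abstract}

\section{Introduction}

We follow \cite{BCN,Diestel} for terminology. Throughout, $G$ is a distance-regular graph with vertex set $V$, order $v$, valency $k\geq 3$ and diameter $D\geq 2$. The symbols $a_i,b_i,c_i,k_i,p^l_{ij}$, $\lambda=a_1$ and $\mu=c_2$ have their usual meaning, $A_i$ is the distance-$i$ matrix and $A=A_1$. The neighborhood $N(x)$ of a vertex induces the local graph $\Gamma_1(x)$. We write $\nu$ for the largest size of a matching in a local graph of $G$.

A connected graph of even order $v$ with a perfect matching is $t$-extendable, where $t<v/2$, if each of its matchings of size $t$ lies in a perfect matching. Its extendability is the largest such $t$. The notion is due to Plummer \cite{P}, who showed that $t$-extendable graphs are $(t-1)$-extendable.

For strongly regular graphs, $2$-extendability was settled by Holton and Lou \cite{HL} and Lou and Zhu \cite{LZ}, and $3$-extendability by Cioab\u{a} and Li \cite{CL}, who conjectured the lower bound $\lceil k/2\rceil-1$. This conjecture was proved recently by Romaniello \cite{R} and by Li and Zhao \cite{LiZ}. Romaniello also found the exact value for primitive strongly regular graphs: it is $k-1-\nu$ if $\lambda\geq1$ and $k-2$ if $\lambda=0$.

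Distance-regular graphs of even order are $1$-extendable by work of Brouwer and Haemers \cite{BH}. For $D\geq 3$, Cioab\u{a}, Koolen and Li \cite{CKL} proved $2$-extendability. They obtained the lower bound $\lfloor (k+1)/2\rfloor$ for bipartite graphs and bounds of about $k/4$, $k/3$ or $k\lambda/(2\lambda+2)$, according to $\mu$, for graphs with triangles. They conjectured the bound $\lceil k/2\rceil-1$ in general.

In this paper, we show that every distance-regular graph of even order with $D\geq 3$ has extendability exactly
\[
k-1-\nu
\]
(Theorem \ref{main}). As $\nu\leq k/2$, this proves the conjecture. For triangle-free graphs it raises the bounds $\lfloor (k+1)/2\rfloor$ (bipartite) and $2$ (non-bipartite) of \cite{CKL} to $k-1$. The formula agrees with Romaniello's when $\lambda\geq 1$. The proofs in \cite{LiZ,R} use the two restricted eigenvalues of a strongly regular graph, and we replace these by the isoperimetric inequalities of Section 2. The theorem is proved in Section 3.

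\section{Isoperimetric inequalities}

Recall that $c_i\leq b_j$ when $i+j\leq D$, that the sequence $(k_i)$ is unimodal, and that $k_i\leq k_j$ when $i\leq j\leq D-i$ \cite[Propositions 4.1.6 and 5.1.1]{BCN}. For $X,Y\subseteq V$, let $e_i(X,Y)$ count the pairs in $X\times Y$ at distance $i$, and put $\eps_i(X,Y)=e_i(X,Y)/k_i$ and $\partial X=e_1(X,X^c)$. Let $e(X)$ be the number of edges inside $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $d_X(y)=|N(y)\cap X|$. We use the constants
\[
B=1+k+k_2,\qquad E=\frac{k-\mu}{\mu}+\frac{(\lambda-\mu)^2}{4\mu}
\]
and the concave functions
\[
f(x)=\frac{kx(B-x)}{k+2k_2},\qquad g(x)=\frac{x(B-x)}{x+E},\qquad h(x)=\frac{k^2x}{k+\mu(x-1)}-x .
\]

The first three lemmas average over shortest paths. This idea is used for distance-regular graphs in \cite{BH}, and for vertex-transitive graphs and groups in \cite{BS,CS}.

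\begin{lemma}\label{triangle}
If $p^l_{ij}>0$, then $\eps_l(X,Z)\leq \eps_i(X,Y^c)+\eps_j(Y,Z)$ for all $X,Y,Z\subseteq V$.
\end{lemma}
\begin{proof}
Choose uniformly a triple $(x,y,z)$ with $d(x,y)=i$, $d(y,z)=j$ and $d(x,z)=l$. Each of the three pairs is uniform among the pairs at its distance. If $(x,z)\in X\times Z$, then $(x,y)\in X\times Y^c$ or $(y,z)\in Y\times Z$. Multiply the probabilities by $v$.
\end{proof}

Taking $Y=X$ and $i=1$, we get by induction on $l\geq 1$ that
\begin{equation}\label{paths}
\eps_l(X,X^c)\leq l\,\partial X/k,\qquad \eps_l(X,Z)\leq (l-1)\,\partial X/k\quad\text{if } e_1(X,Z)=0 .
\end{equation}

\begin{lemma}\label{volume}
Let $D\geq3$, $0<\kappa\leq k_2$ and $\ell_\kappa(n)=\frac{n^2}{2\kappa}+\frac n2+\frac\kappa2$. Let $|X|\leq|Y|$ and $n=v+|X|-|Y|-k-1\geq0$. If $\alpha,\beta\geq0$ and $\eps_i(X,Y)\leq\alpha(i-1)+\beta$ for all $i\geq2$, then
\[
|X|^2\leq e_0(X,Y)+e_1(X,Y)+\alpha\,\ell_\kappa(n)+\beta n .
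\]
\end{lemma}
\begin{proof}
Let $w_i$ be the number of vertices at distance $i$ among the $n+k+1$ vertices nearest to a fixed vertex. Then
\[
|X|(v-|Y|)=\sum_i e_i(X,Y^c)\geq\sum_i w_i\bigl(|X|-\eps_i(X,Y)\bigr),
\]
so $|X|^2\leq\sum_i w_i\eps_i(X,Y)$. It remains to show that $\sum_{i\geq2}(i-1)w_i\leq\ell_\kappa(n)$, and we may assume $n>0$.

Let $j$ be the last index with $w_j>0$. If $k_i\geq k_2$ for $2\leq i<j$, put $m=j-2$. Otherwise $j=D$ and $k_D\leq k_{D-1}<k_2$, and we put $m=D-3$. In both cases $w_i\geq\kappa$ for $2\leq i\leq m+1$, $w_{m+3}\leq w_{m+2}$, and the later terms vanish. With $y=n-m\kappa$,
\[
\sum_{i\geq 2}(i-1)w_i\leq\sum_{l=0}^m(n-l\kappa)+\frac y2=\frac{n^2}{2\kappa}+\frac n2+y-\frac{y^2}{2\kappa}\leq\ell_\kappa(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{edges}
\begin{enumerate}[(i)]
\item If $0<j\leq B/3$ and $j\leq|X|\leq v-j$, then $\partial X\geq f(j)>kj/3$. Moreover, $f(B/3)>k(2k_2+3k+4)/18$.
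\item If $k\geq4$ and $k/2\leq|X|\leq v-k/2$, then $\partial X\geq k(k+2)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $x=|X|\leq v/2$. By \eqref{paths}, $x^2\geq\sum_{i\leq2}e_i(X,X)\geq Bx-(k+2k_2)\partial X/k$, that is, $\partial X\geq f(x)$. This gives $\partial X\geq f(j)$ if $x\leq2B/3$.

If $x>2B/3$, then $D\geq3$, and Lemma \ref{volume} with $Y=X^c$ gives $kx^2\leq Q(x)\partial X$, where $Q(x)=k+n+\ell_{k_2}(n)$ and $n=2x-k-1$. As $k_2\geq k\geq3$, the quadratic $Q$ has positive coefficients and
\[
Q(2B/3)=k+\tfrac{61}{18}k_2+\tfrac{17}{18}(k+1)+\tfrac{(k+1)^2}{18k_2}\leq2(k+2k_2).
\]
Thus $Q(x)/x^2$ is decreasing and $\partial X\geq f(B/3)\geq f(j)$. The two estimates for $f$ follow from $2B>k+2k_2$ and $4B^2>(k+2k_2)(2k_2+3k+4)$.

For (ii), use $\partial X\geq x(k+1-x)$ if $x\leq(k+1)/2$. Otherwise $\partial X\geq f(\frac{k+2}2)=k(k+2)/4$. This follows from $\partial X\geq f(x)$ if $D=2$, and from (i) if $D\geq3$.
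\end{proof}

The next lemma is a second moment estimate. For $D=2$, part (ii) is the separation inequality of Haemers \cite{H}.

\begin{lemma}\label{CS}
Let $x=|X|\geq1$.
\begin{enumerate}[(i)]
\item If any two vertices of $X$ have at most $\gamma$ common neighbors, then at least $k^2x/(k+\gamma(x-1))$ vertices have a neighbor in $X$.
\item If $|N(X)|\leq s$, then $g(x)\leq s$. Equivalently, $x(B-x-s)\leq Es$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Cauchy--Schwarz to $\sum_y d_X(y)=kx$ and $\sum_y d_X(y)^2\leq kx+\gamma x(x-1)$. For (ii), the matrix $P=A+\frac{\mu-\lambda}2A_0$ satisfies $P^2=\mu(A_0+A_1+A_2+EA_0)$. So $P\one_X$ has squared norm at most $\mu x(x+E)$, and the square of its sum is $\mu(B+E)x^2$. It has at most $x+s$ nonzero entries, whence $(B+E)x\leq(x+s)(x+E)$.
\end{proof}

Now let $\lambda=0$. If $\mu\geq2$ and $yw$ is an edge, then $N(y)\setminus\{w\}$ and $N(w)\setminus\{y\}$ induce a $(\mu-1)$-regular bipartite graph, which has a perfect matching. It follows, as is well known, that the $c_i$ increase strictly and the $b_i$ decrease strictly. It also follows that
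\begin{equation}\label{square}
d_U(y)+d_{U'}(w)\leq k-1\qquad\text{if } e_1(U,U')=0,\ y\notin U',\ w\notin U .
\end{equation}
Here and below, $U$ and $U'$ may intersect.

\begin{lemma}\label{pair}
Let $\lambda=0$ and $e_1(U,U')=0$. Put $\delta=v-|U|-|U'|$, $\phi=\eps_2(U,U^c)$ and $\phi'=\eps_2(U',U'^c)$. Then $\phi\leq\delta$. If $\mu\geq2$ and $D\geq3$, then
\[
\phi+\phi'\leq\delta,\qquad \eps_3(U,U')\leq\frac{(k-1)\delta}{4b_2},
\]
and if also $a_2>0$, then $\eps_i(U,U')\leq i\delta/4$ for all $i\geq2$.
\end{lemma}
\begin{proof}
There are exactly $k\delta$ adjacent pairs $(y,w)$ with $y\notin U'$ and $w\notin U$. Summing over them and counting paths of lengths $2$ and $3$, we get
\[
k(k-1)\phi=\sum d_U(y),\quad k(k-1)\phi'=\sum d_{U'}(w),\quad k(k-1)b_2\,\eps_3(U,U')\leq\sum d_U(y)d_{U'}(w).
\]
The first three claims follow from $d_U(y)\leq k-1$ and \eqref{square}. For the last one, assume by symmetry that $\phi\leq\delta/2$ and write $\eps_i=\eps_i(U,U')$. Lemma \ref{triangle} gives $\eps_2\leq\phi$ and $\eps_{i+2}\leq\eps_i+\phi$, and $\eps_1=0$.
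\end{proof}

The eigenvalue bound below comes from the usual representation argument of \cite[Section 4.4]{BCN}, applied to an induced $K_{2,\mu}$.

\begin{lemma}\label{spectral}
Let $G$ be non-bipartite with $\lambda=0$, $\mu\geq2$ and $D\geq3$, and put
\[
\vartheta=\sqrt{\frac{(k-2)(k-\mu)}{\mu-1}},\qquad\gamma=\frac{(\mu-1)k}{(\mu-2)k+2\mu}.
\]
Every eigenvalue $\theta\neq k$ satisfies $|\theta|\leq\vartheta$. If $|U|\leq|U'|$ in Lemma \ref{pair}, then $|U|\leq\max\{1,\gamma-\frac13\}\,\delta$.
\end{lemma}
\begin{proof}
Let $(\omega_i)$ be the standard sequence of $\theta$, so $\omega_1=\theta/k$ and $\omega_2=(\theta^2-k)/(k^2-k)$. The vertices can be represented by unit vectors with inner products $\omega_{d(x,y)}$. Apply Cauchy--Schwarz to the sum of two vertices at distance $2$ and the sum of their common neighbors. This gives $(1+\omega_2)(1+(\mu-1)\omega_2)\geq2\mu\omega_1^2$, which factors as $(k^2-\theta^2)(\vartheta^2-\theta^2)\geq0$.

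Let $u=|U|$ and $z=u+\delta=v-|U'|$. As $k^2-\vartheta^2=k(k-1)/\gamma$ and $k(k-1)\phi=\one_U^T(k^2A_0-A^2)\one_U$, we have $\gamma\phi\geq u(1-u/v)$. Likewise $\gamma\phi'\geq z(1-z/v)$. Since $v\geq u+z$, adding gives $\gamma\delta\geq2uz/(u+z)$. The right side is at least $u+\delta/3$ when $u\geq\delta$.
\end{proof}

\section{Extendability of matchings in distance-regular graphs}

From now on, $v$ is even and $D\geq3$, so that $v\geq2k+2$.

\begin{theorem}\label{main}
A distance-regular graph of even order, valency $k\geq3$ and diameter $D\geq3$ has extendability $k-1-\nu$.
\end{theorem}

Subsection \ref{tools} contains the upper bound and the results that we quote. The lower bound is proved for bipartite graphs in Subsection \ref{bip}, for graphs with triangles in Subsection \ref{tri}, and for the remaining graphs in Subsection \ref{free}.

\subsection{Main tools}\label{tools}

\begin{theorem}[Brouwer and Koolen \cite{BK2}; Cioab\u{a} and Li {\cite[Lemma 6]{CL}}]\label{conn}
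The graph $G$ is $k$-connected, and every disconnecting set of size $k$ is a neighborhood $N(x)$. The graph $G-N(x)$ has exactly two components.
\end{theorem}

A Taylor graph is a distance-regular graph with intersection array $\{k,\mu,1;1,\mu,k\}$.

\begin{theorem}[Brouwer and Koolen {\cite[Lemma 3.14]{BK2}}; Koolen and Park \cite{KP}]\label{large}
If $\mu>k/2$, then $G$ is bipartite or a Taylor graph. If $\lambda\geq k/2-1$, then $G$ is a line graph, a Taylor graph, the Johnson graph $J(7,3)$ or the halved $7$-cube.
\end{theorem}

\begin{theorem}[\cite{CKL}; Brouwer and Koolen \cite{BK}]\label{small}
If $k=3$, then $G$ is $2$-extendable. If $k=4$, then $G$ (being of even order) is bipartite.
\end{theorem}

The obstruction in the next lemma was observed for strongly regular graphs in \cite{CL}.

\begin{lemma}\label{upper}
The graph $G$ is not $(k-\nu)$-extendable.
\end{lemma}
\begin{proof}
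Take a matching of size $\nu$ in some $\Gamma_1(x)$. The edges between $N(x)$ and the vertices at distance $2$ from $x$ form a biregular bipartite graph with degrees $b_1\geq\mu$. By Hall's theorem, the other $k-2\nu$ neighbors of $x$ can be matched along these edges. The resulting $k-\nu$ edges cover $N(x)$ and miss $x$.
\end{proof}

\begin{lemma}\label{barrier}
Let $M$ be a matching of size $t=k-1-\nu$ that lies in no perfect matching. There is a set $S\supseteq V(M)$, of size $s$, such that $G-S$ has $q\geq2$ components, all factor-critical, and $s-q\leq2t-2$. If $q=2$, then neither component is a singleton.
\end{lemma}
\begin{proof}
Apply the Gallai--Edmonds form of Tutte's theorem \cite[Theorem 2.2.3]{Diestel} to $G-V(M)$. By parity, $q\geq|S\setminus V(M)|+2$. If $q=2$, then $S=V(M)$. As $M$ covers at most $t+\nu<k$ neighbors of any vertex, there is then no singleton.
\end{proof}

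Given such a set $S$, let $I$ be the set of singleton components, $a=|I|$ and $p=q-a$. The other $p$ components are called \emph{nontrivial}. They have odd order and are not bipartite. If $p\geq1$, let $C$ be a smallest one and $c=|C|$. When $p\geq2$, every nontrivial component and its complement have at least $c$ vertices, so Lemma \ref{edges} applies to all of them at once. Counting the edges at $S$ gives
\begin{equation}\label{budget}
\sum_{X\text{ nontrivial}}(\partial X-k)=k(s-q)-2e(S).
\end{equation}

\subsection{Bipartite graphs}\label{bip}

\begin{theorem}\label{thmbip}
If $G$ is bipartite, then it is $(k-1)$-extendable.
\end{theorem}
\begin{proof}
Suppose not, and let $V_0,V_1$ be the color classes. By Hall's theorem, there are nonempty sets $U\subseteq V_0$ and $W\subseteq V_1$ with no edges between them and $\delta=v/2-|U|-|W|\leq k-2$. We may assume that $u=|U|\leq|W|$.

Lemma \ref{CS}(i) gives $h(u)\leq\delta$. As $h(1)=h(k_2+1-k)=k-1$, concavity yields $u\geq k_2+2-k$. Since $U$ misses the neighborhood of a vertex of $W$, we get $v/2\geq k_2+2$, so $D\geq4$. Then $\mu\leq b_2=k-\mu$, whence $k_2\geq2k-2$ and $u>k_2/2$.

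Apply Lemma \ref{pair} with $U'=W\cup V_0$. The halved graphs are distance-regular of valency $k_2$ and diameter at least $2$ \cite[Proposition 4.2.2]{BCN}, so Lemma \ref{edges}(ii) gives $\phi,\phi'\geq(k_2+2)/4$. If $\mu\geq2$, then $\delta\geq(k_2+2)/2\geq k$. If $\mu=1$, then $\delta\geq(k^2-k+2)/4\geq k-1$. Both contradict $\delta\leq k-2$.
\end{proof}

\subsection{Graphs with triangles}\label{tri}

In this subsection $\lambda\geq1$, so $k\geq5$. Put $\tau=k-2\nu$. A set $S$ as in Lemma \ref{barrier} satisfies
\begin{equation}\label{viol}
s\leq k+\tau+q-4 .
\end{equation}
Suppose that no local graph has an independent set of size greater than $\alpha$. Every component of $G-S$ has at least $k$ neighbors by Theorem \ref{conn}, so
\begin{equation}\label{tough}
qk\leq\alpha s .
\end{equation}
An independent set in a regular graph of positive degree can be matched into its complement. Hence we may always take $\alpha=\nu\leq k/2$.

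\begin{theorem}\label{tau1}
If $\tau\leq1$, then $G$ is $(k-1-\nu)$-extendable.
\end{theorem}
\begin{proof}
Otherwise, take $S$ as in Lemma \ref{barrier}. Then $s\leq k+q-3$, and Theorem \ref{conn} gives $q\geq4$.

Suppose that $G$ is a Taylor graph. Then $v=2k+2$ and $\lambda+\mu=k-1$. Each vertex $x$ has an antipode $x'$, and every other vertex is adjacent to exactly one of $x,x'$. As $q>2$, the set $W=V\setminus S$ contains no antipodal pair. If $p=0$, then $W\setminus\{x\}$ is independent in $\Gamma_1(x')$ for $x\in W$, so $q\leq k/2+1$ and $s-q\geq k$, a contradiction. If $p\geq1$, let $C_1,C_2$ be two components other than $C$. For $x\in C_1$ and $y\in C_2$, the vertices of $W\setminus(C_1\cup C_2)$ are common neighbors of $x'$ and $y'$, so there are at most $\mu$ of them. Using an edge of $C$ instead, we get $|W\setminus C|\leq\lambda$. Adding gives $|W|+q-3\leq k-1$, that is, $s\geq k+q$, again a contradiction.

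In the other graphs listed in Theorem \ref{large} for $\lambda\geq k/2-1$ we can take $\alpha=3$, and then \eqref{tough} gives $q\leq3$. So we may assume that $\mu\leq k/2$ and $b_1\geq(k+1)/2$.

A nontrivial component $X$ satisfies $\partial X-k\geq(|X|-1)(k-|X|)$. If $|X|\geq k/2$, then $\partial X-k\geq k(k-2)/4$ by Lemma \ref{edges}(ii). In all cases, the integer $\partial X-k$ is at least $2(k-3)$. Also $d_S(y)\geq d_I(y)$ for $y\in S$, because in $\Gamma_1(y)$ the independent set $N(y)\cap I$ has all its neighbors in $S$. Thus $2e(S)\geq ka$, and \eqref{budget} gives $2(k-3)p\leq k(k-3-a)$. Hence $a\leq k-3$, $p\leq(k-a)/2$ and
\[
s\leq(3k+a)/2-3 .
\]
If $a=2$, this contradicts $s\geq2k-\mu$. If $a\geq3$, it contradicts the bound $s\geq2ka/(a+1)$ of Lemma \ref{CS}(i); by concavity it is enough to check $a=3$ and $a=k-3$. So $a\leq1$ and $p\geq3$.

The neighborhoods of two adjacent vertices of $C$ show that $c+s\geq2k-\lambda$. Hence $p\geq b_1+3-c\geq(k+7)/2-c$. If $c\leq(k-1)/2$, then \eqref{budget} gives
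\[
\Bigl(\frac{k+7}2-c\Bigr)(c-1)(k-c)\leq k(k-3).
\]
This is impossible, since the left side is log-concave and equals $(k+1)(k-3)$ at $c=3$ and at $c=(k-1)/2$.

So $c\geq k/2$, and \eqref{budget} gives $p\leq3$. Then $p=3$, $a=1$, $s\leq k+1$ and $c\geq b_1$. As $S$ contains a neighborhood, $2e(S)\geq k\lambda$. Since $k_2\geq2b_1$, we have $b_1\leq B/3$, so \eqref{budget} and Lemma \ref{edges}(i) give $3f(b_1)\leq k(b_1+1)$. But
\[
3b_1(B-b_1)-(b_1+1)(k+2k_2)=(b_1-2)k_2+3b_1(\lambda+2)-(b_1+1)k\geq9b_1-3k>0 .\qedhere
\]
\end{proof}

When $\tau\geq2$, the parameters are restricted. The count of components that opens the next proof is taken from \cite{BH} and also appears in \cite[Lemma 4.1]{R}. Inequality \eqref{local} is a weak form of Terwilliger's bound \cite[Theorem 4.4.3]{BCN}.

\begin{lemma}\label{deficient}
Let $\tau\geq2$ and $\sigma=k+\tau-1$. Either $\tau=2$ and every local graph consists of two cliques, or
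\[
k\geq\max\{8,3\tau\},\qquad\lambda,\mu\leq(k-1)/3,\qquad B\geq3\sigma,\qquad E\leq B/7 .
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be a local graph with a matching of size $\nu$. By the Tutte--Berge formula, $\Delta-Z$ has $|Z|+\tau$ odd components for some $Z$. Call such a component \emph{weak} if it sends fewer than $\lambda$ edges to $Z$. At least $\tau$ of them are weak, and at least $\tau+1$ if some weak component sends an edge to $Z$. A weak component has at least $\lambda+1$ vertices and, by parity, sends at most $\lambda-2$ edges to $Z$. So $\lambda\geq2$, $k\geq3\tau$, and by interlacing the second eigenvalue $\eta$ of $\Delta$ is at least $\lambda-\frac{\lambda-2}{\lambda+1}$.

Take an $\eta$-eigenvector of $\Delta$ with sum zero and extend it by zeros to a unit vector $\mathbf y$ on $V$. Then $\mathbf y^TA\mathbf y=\eta$, $\mathbf y^TA_2\mathbf y=-1-\eta$ and $\mathbf y^TA_i\mathbf y=0$ for $i\geq3$. We cannot have $A\mathbf y=\eta\mathbf y$, since then $0=\mathbf y^TAA_3\mathbf y=-b_2(1+\eta)$. Hence $\mathbf y^TA^2\mathbf y>\eta^2$, that is,
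\begin{equation}\label{local}
\mu(\eta+1)<k+\eta(\lambda-\eta).
\end{equation}
Note that $B\geq3\sigma$ means $k_2\geq2k+3\tau-4$.

Suppose first that no weak component sends an edge to $Z$. Then $\lambda$ is even, $\Delta$ is disconnected, $\eta=\lambda$ and $\mu(\lambda+1)\leq k-1$. If $k\leq3\lambda+1$, then $\mu\leq2$ and every component of $\Delta$ has at most $2\lambda$ vertices. Two non-adjacent vertices of such a component would force $\mu\geq3$. So $\Delta$ consists of two odd cliques, $\mu=1$, and we are in the first alternative. Now let $k\geq3\lambda+2$. If $\lambda\geq4$, then $k_2>5b_1\geq3k$. If $\lambda=2$ and $k=3\tau$, then $3\mu\leq b_1$ and $k_2\geq3k$. If $\lambda=2$ and $k\neq3\tau$, then $k\geq3\tau+2$ by parity and $k_2\geq3k(k-3)/(k-1)>3k-7$. Each time $B\geq3\sigma$.

Suppose next that some weak component sends an edge to $Z$. Then $\lambda\geq3$, and with $l=\max\{5,\lambda+1\}$ we have $k>(\tau+1)l\geq15$ and $b_1\geq\tau l$. By \eqref{local}, $\frac{15}4\mu<k+\frac{11}{16}$ if $\lambda=3$, and $\mu\leq(k+2)/4$ if $\lambda\geq4$. So $\mu\leq\frac4{15}(k+1)\leq(k-1)/3$ and $k_2\geq\frac72b_1$. Therefore $k_2-2k\geq(\frac32-\frac2\tau)b_1\geq\frac{15}2\tau-10\geq3\tau-4$.

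Finally, with $j=\lambda-\mu$ we have $4\mu(B-7E)=4k(k-8-j)+32\mu-7j^2$. This is positive for $-k/3\leq j\leq0$. If $j>0$, then $k\geq3j+6$ (for $\mu=1$, use that $\lambda+1$ divides $k$), and the expression is at least $17j^2+24j-16>0$.
\end{proof}

\begin{theorem}\label{tau2}
If $\tau\geq2$, then $G$ is $(k-1-\nu)$-extendable.
\end{theorem}
\begin{proof}
Otherwise, take $S$ as in Lemma \ref{barrier}. In the first alternative of Lemma \ref{deficient}, \eqref{viol} and \eqref{tough} give $q=2$ and $s\leq k$. Then $G-S$ has a singleton by Theorem \ref{conn}, contrary to Lemma \ref{barrier}.

So the second alternative holds. We have $s\leq\sigma+q-3$ and $k<\sigma\leq4k/3-1$. From $s\leq q+2(k-\nu)-4$ and $qk\leq\nu s$ we get $s\leq2k-5$. The neighborhoods of any three vertices cover at least $2k+1$ vertices, so $a\leq2$ and $c\neq3$. If $a=2$, then $s\geq2k-\mu$ forces $q>k/3+4$, and so $p\geq5$. With Lemma \ref{barrier}, this shows that $p\geq2$ in any case.

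By Lemma \ref{CS}(i),
\[
c+s\geq\frac{3k^2c}{(k-1)c+2k+1}.
\]
This contradicts $s\leq2k-5$ at $c=5$ and at $c=k$, and hence in between. So $c>k$. The same inequality now gives $c+s\geq3k-2$, and thus $c\geq k+3$. By Lemma \ref{edges}(i) and \eqref{budget},
\[
p\,(\min\{c,\sigma\}-3)<3(\sigma-3)<4k .
\]
Hence $p\leq3$, so $a\leq1$, $s\leq\sigma+1$ and $c\geq3k-3-\sigma\geq\sigma$. The last display then gives $p=2$, and so $s\leq\sigma$.

By Lemma \ref{CS}(ii), $c(B-c-\sigma)\leq B\sigma/7$. As $B\geq3\sigma$, the left side is at least $7B\sigma/48$ for $\sigma\leq c\leq7\sigma/4$. Therefore $y=c/\sigma>7/4$.

Let $Y=V\setminus(C\cup S)$. Since $\partial C+\partial Y\leq ks$, \eqref{paths} gives $\eps_i(C,Y)\leq(i-1)\sigma/2$. Write $\sigma-k-1=w\sigma$, so that $0\leq w\leq1/4$. Lemma \ref{volume} with $\kappa=(2+w)\sigma\leq k_2$ gives
\[
2y^2\leq\frac{(2y+w)^2}{2(2+w)}+y+w+1 .
\]
At $y=7/4$ the right side increases with $w$ and equals the left side for $w=1/4$. The ratio of the right side to the left decreases strictly in $y$. Hence $y\leq7/4$, a contradiction.
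\end{proof}

\subsection{Non-bipartite graphs without triangles}\label{free}

In this subsection $G$ is not bipartite, $\lambda=0$ and $k\geq5$. Let $r\geq2$ be the least index with $a_r>0$. If $y,z$ are adjacent vertices at distance $r$ from $x$, then the $c_r$ neighbors of $x$ at distance $r-1$ from $z$ are at distance $r$ from $y$. So $a_r\geq c_r$. It follows that $c_i\leq k/2\leq b_{i-1}$ for $i\leq r$, and
\begin{equation}\label{k3}
k_i\geq k_3\geq\frac{k(k-1)(k-\mu)}{\mu\lfloor k/2\rfloor}\qquad(3\leq i\leq r).
\end{equation}

\begin{lemma}\label{param}
Let $\mu\geq2$. If $a_2=0$, then $k>\mu(\mu+1)$. If $a_2>0$, then $k\geq4\mu$.
\end{lemma}
\begin{proof}
Define $(\omega_i)$ by the recurrence for standard sequences at the point $-\vartheta$, which is at most the smallest eigenvalue by Lemma \ref{spectral}. The Sturm property \cite[Section 4.1]{BCN} gives $\omega_2>0>\omega_3$ and
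\begin{equation}\label{sturm}
(\vartheta+a_3)|\omega_3|\geq c_3\omega_2 .
\end{equation}
The inequality $\omega_3<0$ reads
\begin{equation}\label{omega3}
(\vartheta+a_2)(\vartheta^2-k)>\mu(k-1)\vartheta .
\end{equation}
For $a_2=0$ this is equivalent to $k>\mu(\mu+1)$.

Let $a_2>0$, so $\mu\leq a_2<k-\mu$, and suppose that $k<4\mu$. Replacing $a_2$ by $k-\mu$ in \eqref{omega3} gives $\vartheta^2-\mu\vartheta>k-\mu$, that is,
\[
\frac{(k-\mu)(k-\mu-1)^2}{k-2}>\mu^2(\mu-1).
\]
The left side increases with $k$, and the inequality fails at $k=4\mu-1$ when $\mu\geq7$. As $\mu$ divides $k(k-1)$, only five pairs $(k,\mu)$ remain. We use that $k_ia_i=kp^1_{ii}$ is divisible by $2$ and by $k$, that $v$ is even, and that $b_2<\mu$ implies $D=3$.

For $(13,4)$, \eqref{omega3} gives $a_2>8$, which is impossible. For $(9,3)$, it gives $a_2=5$, but $9\nmid24\cdot5$.

For $(10,3)$, we have $\vartheta^2=28$, and \eqref{sturm} gives $(\vartheta+10-c_3)(a_2-\vartheta/2)\geq b_2c_3$. As $c_3\geq4$ divides $30b_2$, this excludes $b_2=3,4$. So $D=3$, $k_3$ is odd, and $(b_2,c_3)$ is $(2,4)$, $(1,10)$ or $(1,6)$. In the last case, the vertices at distance $3$ from a vertex would form a $K_5$.

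For $(7,2)$, we have $a_2\in\{2,4\}$ and $c_3\in\{3,7\}$. Each vertex lies on $42a_2$ pentagons, so $5\mid v$. If $b_2=1$ or $c_3=7$, then $v\in\{32,36,38\}$. So $b_2=c_3=3$ and $b_3\in\{0,2\}$. If $b_3=2$, then $c_4\in\{6,7\}$ and $56\leq v\leq58$. Hence $D=3$.

For $(6,2)$, we have $a_2=b_2=2$, $c_3\in\{3,5,6\}$ and $b_3\leq1$. If $b_3=1$, then $k_3a_3=20$ or $v=29$. So $D=3$ and $c_3\in\{3,5\}$.

This leaves the following arrays. The third column is the polynomial whose zeros are the eigenvalues other than $k$.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Array & $v$ & Polynomial\\
\hline
$\{10,9,2;1,3,4\}$ & $56$ & $x^3-x^2-25x+22$\\
$\{7,6,3;1,2,3\}$ & $50$ & $x^3+x^2-13x-1$\\
$\{10,9,1;1,3,10\}$ & $44$ & $(x-2)(x+1)(x+5)$\\
$\{6,5,2;1,2,5\}$ & $28$ & $(x-2)(x+1)(x+4)$\\
$\{6,5,2;1,2,3\}$ & $32$ & $x(x^2+x-10)$\\
\hline
\end{tabular}
\end{center}
The first two polynomials are irreducible, but $3\nmid v-1$. In the next two cases, the smallest eigenvalue would have multiplicity $66/7$ and $14/3$. In the last case, $\operatorname{tr}A=0$ gives both irrational eigenvalues multiplicity $6$, and then $\operatorname{tr}A^2=162\neq vk$.
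\end{proof}

We now assume that $G$ is not $(k-1)$-extendable and derive a contradiction. Take $M$ and $S$ as in Lemma \ref{barrier}, and put
\[
\delta=s-a\leq2k-4+p,\qquad\delta_0=\lfloor(5k-9)/2\rfloor .
\]
Lemma \ref{CS}(i) gives $h(a)\leq\delta$. As $e(S)\geq k-1$, \eqref{budget} gives
\begin{equation}\label{budget2}
\sum_{X\text{ nontrivial}}(\partial X-k)\leq2k^2-6k+2 .
\end{equation}

\begin{lemma}\label{common}
\begin{enumerate}[(i)]
\item We have $p<k/2$, $\delta\leq\delta_0$ and $e(S)\leq k(k-2)-(2k-5)p$.
\item If $p\leq1$, then $a\geq4$.
\item If $a_2>0$, then $k(k-1)a-k^2s/4\leq2(k-1)e(S)$. The factor $2$ can be omitted when $\mu\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{budget} and \eqref{budget2}, it suffices to show that $\partial X\geq5k-10$ for every nontrivial component $X$. We have $|X|\geq5$, and a non-bipartite triangle-free graph on $n$ vertices has at most $(n-1)^2/4+1$ edges \cite{Erdos}. This settles $|X|\leq2k-3$. Otherwise $X$ and $X^c$ have at least $2k-1$ vertices, and we use Lemma \ref{edges}(i) with $j=\min\{2k-1,B/3\}$. Both $k(2k-1)/3$ and $k(2k_2+3k+4)/18$ are at least $5k-10$, because Lemma \ref{param} gives $k_2\geq3k$, and $\mu=1$ when $k\leq6$.

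(ii) Lemma \ref{barrier} gives $q\geq3$, so $a\geq2$. If $a=3$, then $s\leq2k<3k-3\mu\leq|N(I)|$. Let $I=\{x,y\}$. Then $s\leq2k-1$, so $d(x,y)=2$ and $M$ covers at least $2k-\mu-1$ vertices of $N(I)$. An edge inside $N(I)$ contains one of the $a_2$ neighbors of $x$ at distance $2$ from $y$. Hence $2k-\mu-1\leq k-1+a_2$, contrary to $b_2>0$.

(iii) Lemma \ref{triangle} gives $e_2(I,I)\leq e_2(I,S)$. Using $d^2\geq kd-k^2/4$, we get
\[
k(k-1)a-\frac{k^2s}4\leq\sum_{y\in S}d_I(y)(d_I(y)-1)=\mu e_2(I,I)\leq\mu e_2(I,S)=\sum_{yw}\bigl(d_I(y)+d_I(w)\bigr),
\]
where $yw$ runs over the edges inside $S$. Each term is at most $2(k-1)$, and at most $k-1$ if $\mu\geq2$, by \eqref{square}.
\end{proof}

\begin{lemma}\label{mu1}
The case $\mu=1$ is impossible.
\end{lemma}
\begin{proof}
Here $B=k^2+1$ and $E=k-3/4$. We first show that $a\geq4$, and may assume $p\geq2$. Since $f(B/3)>k(2k^2+k+4)/18>(k-1)^2$, \eqref{budget2} gives $c<B/3$. Both $g(5)$ and $g(B/3)$ exceed $3k-4$, so $s\geq3k-3$ by Lemma \ref{CS}(ii). Thus $a\geq k+1-p\geq4$. As $h(4)$ and $h(\delta_0)$ exceed $\delta_0$, it follows that $a>\delta_0$ and $s>2\delta$.

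Let $\phi=\eps_2(I,I^c)$. List the distances $0,\dots,r$ in the order $1,3,5,\dots,4,2,0$, numbering the positions from $0$. Consecutive terms $i,l$ satisfy $p^l_{2i}>0$. By Lemma \ref{triangle}, the term $i$ in position $j$ has $\eps_i(I,S^c)\leq j\phi$. For $i=0$ this says that $\xi=a/\phi\leq r$. The distances $3,\dots,r$ occupy the positions $1,\dots,r-2$. So $as=\sum_ie_i(I,S)$ and \eqref{k3} give
\begin{equation}\label{levels}
s\geq k+k_3\sum_{j=1}^{r-2}\max\{0,1-j/\xi\}.
\end{equation}
Also $k(k-1)\phi=k^2a-\sum_{y\in S}d_I(y)^2\leq k^2a\delta/s$, that is, $s\leq k\delta\xi/(k-1)$.

If $r=2$, then $a\leq\frac{k+1}{k-1}\delta$. Now $h(x)>\frac{k-1}{k+1}x$ for $0<x<k_2/2+1$, so $h(a)\leq\delta$ forces $\frac{k+1}{k-1}\delta\geq k_2/2+1$. This leaves only $k=5$, $\delta=8$ and $p=2$. Then $a>8$ and $e(S)\leq5$, contrary to Lemma \ref{common}(iii).

Let $r\geq3$ and $\beta=k\delta_0/(k-1)$, so that $s\leq\beta\xi$. From $s>2\delta$ we get $\xi>3/2$. If $\xi\leq3$, the sum in \eqref{levels} is at least $1-1/\xi\geq2\xi/9$, and so $k_3\leq\frac92(\beta-k/3)$. If $\xi>3$, then $r\geq4$, and $\xi$ times the sum is at least $\max\{2\xi-3,\frac12\xi(\xi-1)-1\}\geq\xi^2/4$. Thus $k_3<4\beta$. Both conclusions contradict \eqref{k3}. Indeed, $k_3\geq40$ and $\beta=10$ for $k=5$, $k_3\geq50$ and $\beta=12$ for $k=6$, and $k_3\geq2(k-1)^2>\frac92\beta$ for $k\geq7$.
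\end{proof}

For $\mu\geq2$ we put $U=I$ and $U'=S^c$ if $p\leq1$, and $U=I\cup C$ and $U'=(S\cup C)^c$ if $p\geq2$. Then $e_1(U,U')=0$, $u=|U|\leq|U'|$ and $v-|U|-|U'|=\delta$. Lemma \ref{CS}(i) gives $h(u)\leq\delta$. If $k\geq4\mu$ and $x\geq1$, then
\[
h(x)\geq\bar h(x)=\frac{4kx}{x+3}-x,\qquad\text{and}\qquad\bar h(4)>2k-3 .
\]

\begin{lemma}\label{a2zero}
The case $\mu\geq2$, $a_2=0$ is impossible.
\end{lemma}
\begin{proof}
Lemma \ref{param} gives $k\geq6\mu-5$, so $\eps_3(U,U')\leq3\delta/10$ by Lemma \ref{pair}. Count the pairs in $U\times U'^c$ at distances $1$ and $3$. With $y=u/\delta_0$, this gives
\begin{equation}\label{level3}
(y+1)\delta_0-k\geq k_3\Bigl(1-\frac3{10y}\Bigr).
\end{equation}
By Lemma \ref{spectral}, $y\leq y_1$, where $y_1=k/4-1/3$ for $\mu=2$ and $y_1=5/3$ for $\mu\geq3$. From \eqref{k3} and Lemma \ref{param} we have
\[
k_3\geq35\ \ (k=7),\qquad k_3\geq(k-1)(k-2)\ \ (\mu=2,\ k\geq8),\qquad k_3\geq7k-11\ \ (\mu\geq3).
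\]
With these values, \eqref{level3} fails at $y=1/2$ and at $y=y_1$. Its right side is concave in $y$, so $u<\delta_0/2$.

If $p\leq1$, then $u\geq4$ and $\delta\leq2k-3$. If $p\geq2$, then $u\geq7$, because $C$ contains an odd cycle. For $k=7$ this leaves $p\leq1$ and $4\leq u\leq6$, where $h(u)>11\geq\delta$. For $k\geq8$ we have $k\geq4\mu$, and $\bar h$ exceeds $\delta_0$ at $7$ and at the largest integer below $\delta_0/2$. By concavity, $h(u)>\delta$ in all cases, a contradiction.
\end{proof}

\begin{lemma}\label{a2pos}
The case $\mu\geq2$, $a_2>0$ is impossible.
\end{lemma}
\begin{proof}
Here $m=k/\mu\geq4$ and $E=m-1+\mu/4\leq k/2$. We bound $a$, then $p$, and then compare two estimates for $u$.

If $a\geq2k-1-2p$, then Lemma \ref{common}(i),(iii) and $s\leq a+2k-4+p$ give
\[
0\geq\tfrac54k^2-k+p\bigl(\tfrac14k^2-5k+5\bigr)\geq\tfrac54k^2-k-10(k-1),
\]
which is false for $k\geq8$. So $a\leq2k-2-2p$. The inequality $\bar h(2k-2-2p)>2k-4+p$ is equivalent to $6+p(2k-11-2p)>0$, which holds as $p<k/2$. Also $h(6)>\delta_0$ (use $\bar h$ unless $k=9$). By concavity $a\leq5$, and $a\leq3$ if $p\leq1$. Lemma \ref{common}(ii) now gives $p\geq2$, and $s\leq2k+1+p\leq(5k+1)/2$.

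Five vertices spanning a connected subgraph of $C$ include at most six non-adjacent pairs. So $c+s\geq5k-6\mu\geq7k/2$, and $c\geq k$.

Let $k\geq9$. For $\mu=2$ we have $E\leq B/11$ and $B\geq5k+1$. For $\mu\geq3$ we have $E\leq B/15$ and $B\geq5k-3$. In both cases $g(B/3)>(5k+1)/2$. Moreover $g(k)\geq g(B/3)$, because $E\leq k/2$. Lemma \ref{CS}(ii) gives $c>B/3$. Then Lemma \ref{edges}(i) and \eqref{budget2} give $p=2$ if $\mu=2$, and $p\leq3$ if $\mu\geq3$. For $k=8$ we have $s\leq20<g(9)$, so $c\geq11$. As $f(11)=35.75$, \eqref{budget2} again gives $p=2$.

Since $s\leq2k-4+p+a$, the bounds $|N(I)|\geq5k/2$ for $a\geq4$ and $|N(I)|\geq9k/4$ for $a=3$ now show that $a\leq2$. By Lemma \ref{CS}(ii),
\begin{equation}\label{nearB}
u+\delta=c+s\geq B-Es/c .
\end{equation}

Let $\mu\geq3$. Then $s\leq2k+1<3c/2$, so $B-u-\delta\leq3k/4$. On the other hand, $\gamma\leq2m/(m+2)\leq m/3$, and Lemma \ref{spectral} gives $u+\delta\leq(m+2)(2k-1)/3$. Hence $B-u-\delta\geq(m(k-2)-k+5)/3\geq k-1$, a contradiction.

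Let $\mu=2$, so that $s\leq2k$, $\delta\leq2k-2$ and $E=(k-1)/2$. As $g(k)$ and $g(2k)$ exceed $2k$, we have $c>s$, and \eqref{nearB} gives $u>(k^2-4k+7)/2$. For $k=8$ we even have $u\geq21$. Indeed, $u=20$ forces $\delta=14$, $c=19$ and $s=15$, whereas $g(19)>15$. Lemmas \ref{volume} and \ref{pair} give
\[
u^2\leq2+\frac{n^2}{2k}+\frac{3(k-1)n}4+\frac{k(k-1)^2}8,\qquad n=2u+k-3 .
\]
The ratio of the right side to $u^2$ decreases in $u$. For $k=8$ and $u=21$ it is less than $436/441$. For $k\geq9$ we have $n\leq29u/13$, $k-1\leq4u/13$ and $k(k-1)^2/8\leq0.11u^2$, so it is less than $0.91$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{upper} and Plummer's monotonicity give the upper bound. If $k=3$, then $\nu=0$ and Theorem \ref{small} gives the lower bound. Bipartite graphs, which include the case $k=4$, are covered by Theorem \ref{thmbip}. Graphs with triangles are covered by Theorems \ref{tau1} and \ref{tau2}, and the remaining graphs by Lemmas \ref{mu1}, \ref{a2zero} and \ref{a2pos}.
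\end{proof}

\section{Final Remarks}

\begin{corollary}
Let $G$ be a distance-regular graph of even order with $k\geq3$ and $D\geq3$. Its extendability is at least $\lceil k/2\rceil-1$, with equality if and only if some local graph has a matching that misses at most one vertex. Its extendability is $k-1$ if and only if $\lambda=0$.
\end{corollary}

The Johnson graphs of even order and diameter at least $3$ attain the conjectured bound, since their local graphs have Hamilton paths. If the local graphs are unions of cliques, as happens when $\mu=1$, the extendability is $\frac{k}{\lambda+1}\lceil\frac{\lambda+1}2\rceil-1$. For the Hamming graph $H(D,q)$ with $q$ even and $D\geq3$, this is $Dq/2-1$. The intersection array alone does not determine the answer: $H(3,4)$ has extendability $5$, while the Doob graph with the same array has local graph $C_6\cup K_3$ and extendability $4$.

Together with \cite{R} and the treatment of complete multipartite graphs in \cite{CL}, Theorem \ref{main} gives the extendability of every distance-regular graph of even order and valency at least $3$. We have not treated graphs of odd order. It would be interesting to determine their near-extendability for $D\geq3$, as \cite{R} does for $D=2$.

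\end{document}
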